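\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\T{{\mathcal T}}
\newcommand\F{{\mathbb F}}
\newcommand\NN{{\mathcal N}}
\newcommand\OO{{\mathcal O}}
\newcommand\one{{\mathbf 1}}
\newcommand\DIAG{{\bigtriangleup}}
\newcommand\PROD{{\times}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\norm}{Norm}
\DeclareMathOperator{\stab}{Stab}
\DeclareMathOperator{\rist}{Rist}

\begin{document}
\title{Automorphism Towers of Multi-GGS Groups and Grigorchuk Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartholdi and Sidki proved that the automorphism tower of the Gupta--Sidki $3$-group has height $2$, and that of the first Grigorchuk group has height $\omega$. We extend both theorems to the families to which these groups belong.

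For every odd prime $p$ we compute all terms of the tower of every multi-GGS group on the $p$-ary tree. The height is given by an arithmetic formula, and its values are exactly $1,\dots,p+1$. The Gupta--Sidki $p$-group has height $p$ when $p\ge5$, and the Fabrykowski--Gupta group has height $p+1$.

On the binary tree, every spinal group with non-cyclic directed part has countably infinite height. If consecutive terms of its defining sequence are distinct, as happens for the groups of \v Suni\'c, we compute the whole tower, and the height is $\omega$.
\end{abstract}
\maketitle

\section{Introduction}
A group $G$ with trivial center sits inside $\aut(G)$ as the group of inner automorphisms, and $\aut(G)$ again has trivial center. One may therefore iterate, and ask when new automorphisms stop appearing.

\begin{defn}
The \emph{automorphism tower} of a centerless group $G$ is the chain of groups $\aut^\alpha(G)$, indexed by ordinals, that starts at $G$, satisfies $\aut^{\alpha+1}(G)=\aut(\aut^\alpha(G))$, and takes unions at limit ordinals. Its \emph{height} $\tau(G)$ is the first $\alpha$ at which the chain becomes stationary. A group of height $0$ is \emph{complete}.
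\end{defn}

Bartholdi and Sidki~\cite{BS} computed this tower for two celebrated groups acting on rooted trees. They found height $2$ for the Gupta--Sidki $3$-group and height $\omega$ for the first Grigorchuk group. Both groups are instances of the following construction.

Let $p$ be a prime, let $\T=X^*$ be the tree of words over $X=\F_p$, and let $W$ be its isometry group. Let $a\in W$ add $1$ to the first letter of a word, and write $(g_0,\dots,g_{p-1})$ for the isometry that fixes each $x\in X$ and acts below it as $g_x$. Let $B\ne0$ be a finite vector space over $\F_p$. Let $\eta_0,\eta_1,\dots$ be non-zero linear maps from $B$ to the space of functions $X\to\F_p$ vanishing at $0$, with $\bigcap_{n\ge N}\ker\eta_n=0$ for all $N$. For $b\in B$ define
\[b_n=\big(b_{n+1},a^{\eta_n(b)(1)},\dots,a^{\eta_n(b)(p-1)}\big).\]
We call $G=\langle a,\,b_0\ (b\in B)\rangle$ a \emph{spinal group}.

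Our first result confines the entire transfinite tower. Let $G_*$ be generated by $G$ and a copy of $a$ acting below each vertex. Let $D$ be the group of isometries
\[d_u:x_0x_1x_2\ldots\mapsto(u_0x_0)(u_1x_1)(u_2x_2)\ldots,\qquad u_n\in\F_p^\times,\]
and let $D_*$ be the normalizer of $G_*$ in $D$.

\begin{thm}\label{thm:bound}
Let $G$ be a weakly branch spinal group. Then $G_*\rtimes D_*$ is complete, and the automorphism tower of $G$ is its tower of iterated normalizers in $G_*\rtimes D_*$.
\end{thm}

Let now $p$ be odd, and let $E$ be a non-zero space of polynomials $e(x)=c_1x+\dots+c_{p-1}x^{p-1}$ over $\F_p$. Every function vanishing at $0$ is such a polynomial. The \emph{multi-GGS group} $G_E$ is generated by $a$ and the isometries
\[b_e=(b_e,a^{e(1)},\dots,a^{e(p-1)}),\qquad e\in E.\]
It is a \emph{GGS group} if $\dim E=1$. Let $J$ be the set of exponents that occur in members of $E$, and set
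\begin{align*}
\delta&=\max J,& U&=\{u\in\F_p^\times: e(ux)\in E\text{ for all }e\in E\},\\
r&=\gcd(p-1,\ j-j':j,j'\in J),& q_k&=\gcd(p-1,\ j:j\in J,\ j\ge k).
\end{align*}
The $r$th roots of unity act on $E$ by scalars, so $q_1$ divides $r$ and $r$ divides $|U|$. If $\dim E=1$, then $|U|=r$.

\begin{thm}\label{thm:odd}
The height of $G_E$ is as follows.
\begin{enumerate}
\item If $q_1>1$, it is $1$.
\item If $q_1=1$ and $U\ne1$, it is $3$ when $r=1<q_2$, and $2$ otherwise.
\item If $U=1$, let $\ell$ be the least $k\ge1$ such that $q_k$ does not divide $k+1$. The height is $\ell+2$ when $\ell=\delta$ or $q_{\ell+1}\ne q_\ell$, and $\ell+1$ otherwise.
\end{enumerate}
\end{thm}

All terms of these towers are listed in Section~\ref{sec:odd}. The Gupta--Sidki $3$-group is the case $p=3$, $E=\langle x\rangle$. Its short tower is not typical:

\begin{cor}\label{cor:odd}
\begin{enumerate}
\item A GGS group with $\delta-1\in J$ has height $\delta+2$.
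\item The Gupta--Sidki $p$-group, given by $(e(1),\dots,e(p-1))=(1,-1,0,\dots,0)$, has height $p$ for $p\ge5$. The Fabrykowski--Gupta group, given by $(1,0,\dots,0)$, has height $p+1$ for $p\ge3$.
\item The heights of multi-GGS groups on the $p$-ary tree are exactly $1,\dots,p+1$. Every positive integer is the height of a finitely generated, just-infinite torsion group.
\end{enumerate}
\end{cor}

Finally let $p=2$. The $\eta_n$ are then linear forms on $B$, and $b_n=(b_{n+1},a^{\eta_n(b)})$. For $\dim B=2$ we obtain Grigorchuk's groups~\cite{Gr} whose defining sequence is not eventually constant.

\begin{thm}\label{thm:two}
Let $G$ be a spinal group with $p=2$ and $\dim B\ge2$.
\begin{enumerate}
\item The tower of $G$ lies in $G_*$, and its height is countably infinite.
\item If $\eta_n\ne\eta_{n+1}$ for all $n$, then $\tau(G)=\omega$ and $\aut^\omega(G)=G_*$. For each finite $i$, the quotient $\aut^{i+1}(G)/\aut^i(G)$ is an infinite elementary abelian $2$-group.
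\end{enumerate}
\end{thm}

In case~(2) the terms are given by Theorem~\ref{thm:twoterms}. This case covers uncountably many of Grigorchuk's sequences, including that of the first Grigorchuk group. It also covers all non-dihedral binary groups of \v Suni\'c~\cite{Su}, where $\eta_n=\eta_0\circ\rho^n$ for an automorphism $\rho$ of $B$. We do not determine the exact height when two consecutive $\eta_n$ coincide.

\section{The automorphism tower}
Wielandt~\cite{Wi} proved that a finite centerless group has finite height. Thomas~\cite{Th} proved that the tower of every centerless group terminates, and that all ordinals occur as heights. Recently Halevi and Kaplan~\cite{HK} constructed groups of any infinite cardinality $\kappa$ and height $\kappa^+$.

For groups acting on rooted trees, the first step of the tower was found by Sidki~\cite{Si} for the Gupta--Sidki $3$-group, and by Grigorchuk and Sidki~\cite{GS} for the first Grigorchuk group. Petschick~\cite{Pe} treats the first step for all multi-GGS groups other than the one with constant defining vector. To our knowledge, the later steps were established only for the two groups of~\cite{BS}.

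Two discrepancies should be pointed out. The arXiv version of~\cite{BS} announces, without proof, that the ternary Fabrykowski--Gupta group and the ternary group with constant vector have height $2$. We find heights $4$ and $1$. Also, as we recall it, \cite{Pe} lists a finite outer automorphism group for symmetric GGS groups, whereas Theorem~\ref{thm:sym} gives an infinite one. We have not been able to compare with the published text of~\cite{Pe}, and our proofs do not use it.

Several ingredients come from earlier work. From~\cite{BS} we take the reduction to normalizers by way of~\cite{LN}, the use of $G_*$ as an ambient group, and the observation that automorphisms of order prime to $p$ can stop a tower. The description of isometries by polynomials is Kaloujnine's~\cite{Ka}. Our cocycles measure the failure of equations akin to those in~\cite{AS,FZ,SZ}, which describe congruence quotients and closures. Their use is that they identify the coset space $G_*/G$ with a vector space, so that computing a normalizer becomes linear algebra.

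\subsection{Structure of the paper}
Section~\ref{sec:trees} proves Theorem~\ref{thm:bound}. Section~\ref{sec:odd} treats the multi-GGS groups, and Section~\ref{sec:two} the binary groups. These last two sections are independent of each other.

\subsection{Notation}
Isometries act on the right, $g^h=h^{-1}gh$, and $[g,h]=g^{-1}g^h$. We write $\mu_m$ for the group of $m$th roots of unity in $\F_p$, and $\one_v$ for the indicator function of $v$.

\section{Groups acting on trees}\label{sec:trees}
A general reference is~\cite{BGS}. The \emph{state} $g@v$ of $g\in W$ at $v\in\T$ is defined by $(vw)^g=v^gw^{g@v}$. We have
\begin{equation}\label{eq:state}
(gh)@v=(g@v)(h@v^g),\qquad g^\phi@v^\phi=(\phi@v)^{-1}(g@v)(\phi@v^g).
\end{equation}
The isometry $v*g$ acts as $g$ below $v$ and trivially elsewhere. We put $\DIAG g=(g,\dots,g)$ and $\PROD H=H\times\dots\times H$. The pointwise stabilizer of $X^n$ in $H$ is $\stab_H(n)$, and $\rist_H(n)$ is generated by the elements of $H$ of the form $v*g$ with $v\in X^n$. A group $H$ is \emph{weakly branch} if it is transitive on each level and all $\rist_H(n)$ are non-trivial.

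The \emph{activity} of $g$ at $v$ is the permutation of $X$ induced by $g@v$. Let $C$ be the group of isometries all of whose activities are translations, and let $\sigma(g)\in\F_p$ be the translation of $g\in C$ at the root. Let $F\le C$ consist of the elements with finitely many non-trivial activities, so that $G_*=\langle G,F\rangle$.

The abelian group $D$ has exponent $p-1$, normalizes $C$ and $F$, and meets $C$ trivially. The elements of $CD$ that have $p$-power order on every level are exactly those of $C$. Therefore
\begin{equation}\label{eq:ppart}
\text{if }H\le CD,\text{ then }\norm_W(H)\text{ normalizes }H\cap C.
\end{equation}

Let $G$ be a spinal group. Put $B_n=\{b_n:b\in B\}$, a group isomorphic to $B$, and put $\NN_n=\langle a\rangle\cup B_n$ and $G_n=\langle\NN_n\rangle$. Each $G_n$ is spinal. The group $\stab_G(1)$ is generated by the conjugates of $B_0$ under $\langle a\rangle$. It follows by induction that $G$ is transitive on each level, that its states on level $n$ lie in $G_n$, and that $\stab_G(v)@v=G_n$ for all $v\in X^n$. We set
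\[G^{[n]}=\{g\in C:g@v\in G_n\text{ for all }v\in X^n\}.\]

\begin{lem}\label{lem:star}
An element of $C$ lies in $G_*$ if and only if, for all large $n$, its states on level $n$ lie in $\NN_n$. Consequently $G_*=\bigcup_nG^{[n]}$, and an element of $C$ lies in $G_*$ if and only if its states on any given level $n$ lie in $(G_n)_*$.
\end{lem}
\begin{proof}
The first-level states of a product of two elements of $\NN_n$ lie in $\NN_{n+1}$. So the elements described form a group, which contains $G$ and $F$. This group is generated by $F$ and the elements $v*b_n$ with $v\in X^n$. Each of these is conjugate under $F$ to $0^n*b_n\in Fb_0$. The other assertions follow by applying the first to $G_n$.
\end{proof}

For $g\in G_*$ and $n$ large, let $\beta(g)\in B$ be the sum of those states of $g$ on level $n$ that lie in $B_n\cong B$. This does not depend on $n$, and $\beta$ is a homomorphism. It is defined in the same way on every $(G_n)_*$.

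\subsection{Automorphisms and isometries}
We use the following result.

\begin{thm}[Lavreniuk and Nekrashevych~\cite{LN}]\label{thm:LN}
If $H\le W$ is weakly branch, then every automorphism of $H$ is conjugation by a unique homeomorphism of the boundary $X^\omega$.
\end{thm}

\begin{prop}\label{prop:spatial}
Let $G$ be a weakly branch spinal group, and let $G\le H\le W$. Then $H$ is centerless, and conjugation identifies $\norm_W(H)$ with $\aut(H)$.
\end{prop}
\begin{proof}
We claim that every block $Y$ of $G$ on $X^n$ that contains $0^n$ has the form $0^kX^{n-k}$. Suppose $Y\ne X^n$. The setwise stabilizer of $Y$ is then a proper subgroup containing $B_0$ and $\stab_G(n)$. Since $G/\stab_G(n)$ is a $p$-group, this stabilizer lies in a normal subgroup of index $p$. That subgroup contains $B_0$, so it is $\stab_G(1)$. Hence $Y=0Y'$ for a block $Y'$ of $G_1$, and the claim follows by induction.

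The group $H$ is weakly branch. A homeomorphism normalizing $H$ carries the partition of $X^\omega$ defined by level $k$ to a $G$-invariant partition into $p^k$ clopen sets. By the claim this is the same partition. So the homeomorphism lies in $W$, and Theorem~\ref{thm:LN} concludes.
\end{proof}

\subsection{The automorphism tower}
Call two words, finite or infinite, \emph{adjacent} if an element of $\NN_0$ maps one to the other. For $N\ge1$ and $n\ge N+2$ put
\[Y(N,n)=\{x_0\dots x_{n-1}\in X^n:\ x_N,\dots,x_{n-2}\text{ are not all }0\}.\]
If the states of $g$ on level $N$ lie in $\NN_N$, then $g@v=1$ for all $v\in Y(N,n)$.

\begin{lem}\label{lem:conn}
The sets $X^kw$, for $w$ a finite or infinite word, and the sets $Y(N,n)$ span connected subgraphs.
\end{lem}
\begin{proof}
For $k\ge1$ choose $b\in B$ and $x\in X$ with $\eta_{k-1}(b)(x)\ne0$, and put $v_k=0^{k-1}x$. Note that $x\neq0$. The powers of $b_0$ make the words $v_kyw$, $y\in X$, pairwise adjacent. As $Xw$ is connected by means of $a$, the first assertion follows by induction on $k$.

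The set $Y(N,n)$ is the union of the connected pieces $X^ky0^{n-2-k}z$ with $N\le k\le n-2$, $y\ne0$ and $z\in X$. The edges at $v_k$ join all pieces with the same $k$ and $z$. For $k>N$ they also join these to a piece with parameters $k-1$ and $z$. Finally, the words $v_{n-1}z$ lie in $Y(N,n)$ and join the different values of $z$.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $G$ be a spinal group, and let $\phi\in W$ satisfy $G^\phi\le G_*$ and $G^{\phi^{-1}}\le G_*$. Then $\phi\in D_*G_*$.
\end{prop}
\begin{proof}
For each vertex $v$ there is $h\in\stab_G(v)$ with $h@v=a$. Since $h^\phi\in C$, equation~\eqref{eq:state} shows that the activity of $\phi$ at $v$ normalizes the translations, so it is an affine map. The same equation shows that its multiplier is constant on $G$-orbits, that is, on levels. Hence $\phi=dg$ with $d\in D$ and $g\in C$.

Let $\OO$ be the set of rays ending in $0^\omega$. By Lemma~\ref{lem:conn}, each ray in $\OO$ is a $G$-translate of $0^\omega$. It is therefore fixed by an element of $G$ that is non-trivial on all its neighbourhoods. On the other hand, along a ray outside $\OO$ the states of any element of $G_*$ are eventually trivial. It follows that $\phi$ and $\phi^{-1}$ map $\OO$ into itself.

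Choose $N_0\ge1$ such that, for all $s\in\NN_0$, the states of $s^\phi$ on level $N_0$ lie in $\NN_{N_0}$. Choose $N\ge1$ such that $\phi^{-1}$ maps the finite set $X^{N_0}0^\omega$ into $X^N0^\omega$. A vertex of level $n$ is outside $Y(N,n)$ exactly when its parent lies on a ray of $X^N0^\omega$. So $\phi$ maps $Y(N,n)$ into $Y(N_0,n)$ for large $n$. For $v\in Y(N,n)$ and $s\in\NN_0$ we then have $s@v=s^\phi@v^\phi=1$, and~\eqref{eq:state} gives $\phi@v=\phi@v^s$. By Lemma~\ref{lem:conn}, the state $\phi@v$ takes a single value $\psi_n$ on $Y(N,n)$.

As $Y(N,n)X\subseteq Y(N,n+1)$, all first-level states of $\psi_n$ equal $\psi_{n+1}$. Thus $\psi_n$ acts letter by letter, through a sequence of affine maps. Since $\phi$ preserves $\OO$, almost all these maps fix $0$. Fix $n$ so large that all of them do. Then $\psi_n$ is the common state of $d$ on level $n$.

Fix $v\in Y(N,n)$. For $h\in G$, equation~\eqref{eq:state} reads
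\[\phi@v^h=(h@v)^{-1}\,\psi_n\,(h^\phi@v^\phi).\]
Taking $h\in\stab_G(v)$ gives $G_n^{\psi_n}\le(G_n)_*$. Taking $h$ arbitrary then shows that all states of $\phi$ on level $n$ lie in $\psi_n(G_n)_*$. So the states of $g$ on level $n$ lie in $(G_n)_*$, and $g\in G_*$. Finally $G^d\le G_*$ and $F^d=F$, and $d$ has finite order, so $d\in D_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Let $G\le H\le G_*D_*$ and $\phi\in\norm_W(H)$. By~\eqref{eq:ppart}, both $\phi$ and $\phi^{-1}$ conjugate $G$ into $H\cap C\le G_*$. Hence $\phi\in G_*D_*$. Now apply Proposition~\ref{prop:spatial} and transfinite induction. Completeness is the case $H=G_*D_*$.
\end{proof}

We shall also need a bound on the finite terms of a normalizer tower. It holds over any finite alphabet with at least two letters. For a group $G=G\wr\mathbb Z/2$ on the binary tree, with all $G_n=G$, it gives the containment statement for layered groups in~\cite{BS}, whose argument by rigid stabilizers we adapt.

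\begin{prop}\label{prop:tame}
Let $G\le W$ be transitive on each level. Suppose that $G_n=\stab_G(v)@v$ depends only on $n=|v|$ and contains all states of $G$ on level $n$. Suppose also that, for each $n$, we have $\stab_{\rist_G(n)}(v)@v=G_{|v|}$ for all sufficiently long $v$. Let $H$ be a finite term of the normalizer tower of $G$ in $W$. Then, for all large $n$, the states of $H$ on level $n$ normalize $G_n$.
\end{prop}
\begin{proof}
This holds for $G$. Suppose it holds for $H$ on level $n$, and put $R=\rist_H(n+1)$. If $vx*g\in H$ with $v\in X^n$, then $x*g$ normalizes $G_n$. Choose $h\in G_n$ moving $x$. The state of $h^{x*g}$ at $x$ is $g^{-1}(h@x)$, so $g\in G_{n+1}$. Since $R$ contains $\rist_G(n+1)$, we get $\stab_R(v)@v=G_{|v|}$ for all long $v$. Any $\phi\in\norm_W(H)$ normalizes $R$, so for such $v$ the state $\phi@v$ normalizes $G_{|v|}$, by~\eqref{eq:state}.
\end{proof}

\subsection{Cocycles}
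Let $M_n$ be the space of functions $X^n\to\F_p$, written as polynomials in the letters $x_0,\dots,x_{n-1}$, of degree less than $p$ in each. It is a left $W$-module by $(gf)(v)=f(v^g)$. A \emph{cocycle} is a map $\kappa$ from a group to a left module with $\kappa(gh)=\kappa(g)+g\kappa(h)$. It satisfies
\begin{equation}\label{eq:coc}
g\,\kappa(g^{-1}h)=\kappa(h)-\kappa(g),\qquad g\,\kappa(h^g)=\kappa(h)+(h-1)\kappa(g).
\end{equation}
The preimage of a submodule is a subgroup, and the non-empty fibres of $\kappa$ are the left cosets of $\kappa^{-1}(0)$.

\section{The multi-GGS groups}\label{sec:odd}
In this section $p$ is odd and $G=G_E$. This is the spinal group with $B=E$ and all $\eta_n$ equal to the inclusion. We call $G$ \emph{constant} if $E=\langle x^{p-1}\rangle$, \emph{symmetric} if it is not constant and $E$ is spanned by one even polynomial, and \emph{regular} otherwise. When $E=\langle e\rangle$ we write $b=b_e$, with $e=x^{p-1}$ in the constant case. The following facts are known; for $\dim E=1$ see~\cite{FZ} and~\cite[Sections~2 and~3]{FGU}, and for $\dim E\ge2$ see~\cite{GU,TU}.

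\begin{prop}\label{prop:facts}
\begin{enumerate}
\item If $G$ is regular, then $\PROD G'\le G'$.
\item If $G$ is symmetric, then $[G:G']=p^2$, $[G:\gamma_3(G)]=p^3$, $\stab_G(2)\le\gamma_3(G)$ and $\PROD\gamma_3(G)\le\gamma_3(G)$.
\item If $G$ is constant, the normal closure $K$ of $ba^{-1}$ has index $p$, and $\PROD K'\le K'\le G'\le\PROD K$. The group $K/K'$ is torsion-free and is annihilated by $1+a+\dots+a^{p-1}$.
\end{enumerate}
In particular $G$ is weakly branch.
\end{prop}

\subsection{Linearizing the cosets}
Put $V=\bigoplus_{n\ge1}M_n$, and write $f\partial_n$ for $f\in M_n$ viewed in $V$. Let $\Pi_k$ be the space of polynomials in $x_0$ of degree less than $k$, and put $\Pi=\Pi_p$. The subspaces $\Pi_k$ and $\Pi+\langle x_1\rangle$ of $M_n$ are invariant under $C$. Define $\kappa=(\kappa_n)_{n\ge1}:G_*\to V$ by
\begin{equation}\label{eq:kappa}
\kappa(g)(vx)=\sigma(g@vx)-\sum_{y\in X}\beta(g@vy)(x-y),\qquad v\in\T,\ x\in X.
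\end{equation}
Here $\beta(g@vy)\in E$ is a function, evaluated at $x-y$.

\begin{lem}\label{lem:kappa}
The map $\kappa$ is a cocycle that vanishes on $G$ and maps $F$ onto $V$. If $g\in G^{[1]}$ and $\kappa(g)=0$, then $g\in G\,(\PROD G')$. If $G$ is regular, then $\kappa^{-1}(0)=G$.
\end{lem}
\begin{proof}
The cocycle identity follows from~\eqref{eq:state}, because $\sigma$ and $\beta$ are homomorphisms and translations preserve $x-y$. Clearly $\kappa(a)=\kappa(b_e)=0$. Since $\kappa(g)(vw)=\kappa(g@v)(w)$ for non-empty $w$, and deep states of $g$ lie in $G$, the function $\kappa(g)$ has finite support. For $g\in F$ we have $\kappa(g)(v)=\sigma(g@v)$, so $\kappa(F)=V$.

Let $g\in G^{[1]}$ with $\kappa(g)=0$. Multiplying by a power of $a$ and by elements $b_e^{a^y}$, we may assume that $\sigma(g)=0$ and that $\beta(g@y)=0$ for all $y\in X$. Then $\sigma(g@y)=0$ by~\eqref{eq:kappa}. Since $G\cap\ker\sigma\cap\ker\beta=G'$, we get $g\in\PROD G'$. The last assertion follows for $g\in G^{[n]}$ by induction on $n$.
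\end{proof}

For $d=d_u$ and $e\in E$ put
\[e^{(n)}(x)=u_{n+1}\,e(u_n^{-1}x).\]
Then $a^d=a^{u_0}$, and $b_e^d$ has state $a^{e^{(n)}(x)}$ at $0^nx$ for $x\ne0$. Suppose $d\in D_*$. By Lemma~\ref{lem:star}, the sequence $e^{(n)}$ is eventually equal to some $e^{(\infty)}\in E$. The function $\kappa_n(b_e^d)$ is supported on $0^{n-1}X$, where it equals $e^{(n-1)}-e^{(\infty)}$. The state $d'=d@0$ also lies in $D_*$, and $b_e^d@0=b_e^{d'}$.

\begin{lem}\label{lem:key}
Let $d\in D_*$, $n\ge1$ and $f\in M_n$. Put $\lambda(h)=\kappa_n(h)+(h-1)f$, and let $\Lambda$ consist of $\lambda(a)$ and all $\lambda(b_e^d)$.
\begin{enumerate}
\item If $\Lambda=\{0\}$, then $f$ is constant.
\item If $\Lambda$ consists of constants, then $f\in\Pi_2$.
\item If $G$ is not constant, $n\ge2$ and $\Lambda\subseteq\Pi+\langle x_1\rangle$, then $f\in\Pi+\langle x_1,x_0x_1\rangle$.
\end{enumerate}
In each case $e^{(n-1)}=e^{(\infty)}$ for all $e\in E$.
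\end{lem}
\begin{proof}
Suppose for a moment that $n\ge2$ and $f(xw)=\varphi(w)$ with $\varphi\in M_{n-1}$. Let $\lambda'$ be formed from $\varphi$ as $\lambda$ is from $f$. Then
\begin{equation}\label{eq:restrict}
\lambda(b_e^d)(xw)=\begin{cases}\lambda'(b_e^{d'})(w)&\text{if }x=0,\\
\big((a^{e^{(0)}(x)}-1)\varphi\big)(w)&\text{if }x\ne0.\end{cases}
\end{equation}

(1) Since $\lambda(a)=0$, the function $f$ does not depend on $x_0$. If $n=1$, then $f$ is constant and $\lambda(b_e^d)=e^{(0)}-e^{(\infty)}$. If $n\ge2$, then~\eqref{eq:restrict} shows that $\varphi$ and $d'$ satisfy the same hypothesis, because some $e^{(0)}(x)$ is non-zero. We conclude by induction.

(2) Subtracting a multiple of $x_0$ from $f$, we make $\lambda(a)=0$ without changing $\lambda(b_e^d)$. The latter function vanishes at $0^n$, hence everywhere, and (1) applies.

(3) The hypothesis is unaffected if we subtract from $f$ an element of $\Pi+\langle x_0x_1\rangle$. As $(a-1)x_0x_1=x_1$, we may first arrange that $(a-1)f\in\Pi$, and then that $f(xw)=\varphi(w)$. For fixed $e$, the $p$ functions of $w$ in~\eqref{eq:restrict} agree modulo constants. Some $e^{(0)}$ takes two distinct values on $X\setminus\{0\}$, so $a$ fixes $\varphi$ modulo constants. Hence all the functions in~\eqref{eq:restrict} are constant, for every $e$, and (2) applies to $\varphi$ and $d'$.
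\end{proof}

For $0\le k\le p$, let $D_k$ be the set of $d\in D$ such that, for all $e\in E$,
\[e^{(1)}=e^{(2)}=\dots\in E\quad\text{and}\quad e^{(0)}-e^{(1)}\in\Pi_k.\]
Put $w_n=u_{n+1}/u_n$. Passing from $e$ to $e^{(n)}$ multiplies the coefficient of $x^j$ by $u_{n+1}u_n^{-j}$. So $d_u\in D_k$ if and only if
\[u_1\in U,\qquad w_{n+1}=w_n^j\quad(n\ge1,\ j\in J),\qquad w_1=w_0^j\quad(j\in J,\ j\ge k).\]
The $D_k$ thus form an ascending chain of subgroups of $D_*$. For any fixed $j\in J$ we have
\begin{equation}\label{eq:D0}
D_0=D_1=\{d_u:u_0\in U,\ w_0\in\mu_r,\ w_n=w_0^{j^n}\}\cong U\times\mu_r,
\end{equation}
and if $r=1$, then
\begin{equation}\label{eq:Dk}
D_k=\{d_u:u_1=u_2=\dots\in U,\ w_0\in\mu_{q_k}\}.
\end{equation}
Let $T=\{d_u:u_n=1\text{ for }n\ge1\}$. It lies in $D_k$ when $k>\delta$.

The group $D$ acts on $V$ by $\kappa(g)\mapsto\kappa(g^d)$ for $g\in F$. This action is linear, and the monomials are eigenvectors. The eigenvalues of $d_u$ on
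\begin{equation}\label{eq:eigen}
x_0^k\partial_n,\quad x_1\partial_n,\quad x_0x_1\partial_n\qquad\text{are}\qquad u_n/u_0^k,\quad u_n/u_1,\quad u_n/(u_0u_1).
\end{equation}

\subsection{The regular groups}
Let $G$ be regular. For a sequence $\mathbf k=(k_n)_{n\ge1}$ with $0\le k_1\le k_n\le p$, put
\[V_{\mathbf k}=\bigoplus_{n\ge1}\Pi_{k_n}\partial_n,\qquad P_{\mathbf k}=\kappa^{-1}(V_{\mathbf k}).\]
We write $V_k$ and $P_k$ if the sequence is constant. Thus $P_0=G$ and $P_1=G\langle\DIAG^na:n\ge1\rangle$. For $\delta<k\le p$ put also
\[V_k^+=V_k\oplus\langle x_1\partial_n:n\ge2\rangle,\qquad Q_k=\kappa^{-1}(V_k^+).\]
The $P_{\mathbf k}$ are groups, since $V_{\mathbf k}$ is a submodule. By~\eqref{eq:kappa},
\begin{equation}\label{eq:x1}
(h-1)x_1=\sigma(h@x_0)\in\kappa_1(h)+\Pi_{\delta+1}\qquad\text{for }h\in G_*.
\end{equation}
So the elements of $Q_k$ preserve $V_k^+$, and $Q_k$ is also a group.

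\begin{lem}\label{lem:split}
Let $P$ be either $Q_k$, or $P_{\mathbf k}$ with $k_1=k$. Then $D_k$ normalizes $P$, and for every subgroup $S\le D_k$ we have $\norm_W(PS)=\norm_{G_*}(PS)\,D_k$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:kappa} we have $P=(P\cap F)G$. The group $D$ normalizes $P\cap F$, because $\kappa(P)$ is spanned by monomials. For $d\in D_k$ we have $\kappa(b_e^d)\in\Pi_k\partial_1$, so $G^d\le P$. As $d$ has finite order, it normalizes $P$, and hence also $PS$.

Let $\phi$ normalize $PS$. By~\eqref{eq:ppart} it normalizes $P$, and by Proposition~\ref{prop:rigid} we may write $\phi=dg$ with $d\in D_*$ and $g\in G_*$. For $h\in G^d$, equation~\eqref{eq:coc} gives
\[\kappa(h)+(h-1)\kappa(g)\in g\,\kappa(P).\]
On each level $n\ge2$, Lemma~\ref{lem:key}(3) yields $e^{(n-1)}=e^{(\infty)}$. On level $1$, where $b_e^d$ acts trivially, we get $e^{(0)}-e^{(\infty)}\in\Pi_k$. Thus $d\in D_k$, and so $g$ normalizes $PS$.
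\end{proof}

\begin{lem}\label{lem:step}
Let $H=P_{\mathbf k}S$ with $S\le D_{k_1}$. Let $V'$ be spanned by $V_{\mathbf k}$ and by those of the monomials
\[x_0^{k_n}\partial_n\quad(k_n<p),\qquad x_1\partial_n\quad(n\ge2,\ k_n>\delta)\]
that are fixed by $S$. If $\kappa^{-1}(V')$ is a group, then $\aut(H)=\kappa^{-1}(V')\,D_{k_1}$.
\end{lem}
\begin{proof}
By Proposition~\ref{prop:spatial} and Lemma~\ref{lem:split}, it suffices to show for $g\in G_*$ that $H^g\le H$ if and only if $\kappa(g)\in V'$. Both conditions depend only on $gG$, so we assume $g\in F$. The inclusion $H^g\le H$ means that $P_{\mathbf k}^g\le P_{\mathbf k}$ and that $g^{-1}g^s\in P_{\mathbf k}$ for all $s\in S$. By~\eqref{eq:coc}, this says that $\kappa(g)$ is fixed modulo $V_{\mathbf k}$ by $P_{\mathbf k}$ and by $S$.

Suppose that $f\in M_n$ is fixed by $P_{\mathbf k}$ modulo $\Pi_{k_n}$. By Lemma~\ref{lem:key}(3) with $d=1$, we have $f=f_0(x_0)+tx_1+t'x_0x_1$, where $t=t'=0$ if $n=1$. From $(a-1)f\in\Pi_{k_n}$ we get $t'=0$ and $\deg f_0\le k_n$. From $(b_e-1)f=te(x_0)\in\Pi_{k_n}$ we get $t=0$ unless $k_n>\delta$. Conversely, every $f$ of this form is fixed by $P_{\mathbf k}$ modulo $\Pi_{k_n}$, by~\eqref{eq:x1} and $k_1\le k_n$. Since $S$ acts diagonally on the monomials, the lemma follows.
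\end{proof}

\begin{lem}\label{lem:stop}
If $\delta<k\le p$ and $k\ne p-1$, then $\norm_{G_*}(Q_kT)=Q_k$.
\end{lem}
\begin{proof}
Let $g\in G_*$ normalize $Q_kT$. We may replace $g$ by any element of $F\cap gQ_k$. By~\eqref{eq:coc},
\begin{equation}\label{eq:stop}
(h-1)\kappa(g)\in gV_k^+\quad(h\in G),\qquad\kappa(g^s)-\kappa(g)\in gV_k^+\quad(s\in T).
\end{equation}
As $gV_k^+\le V_p^+$, Lemma~\ref{lem:key}(3) gives $\kappa_n(g)\in\Pi+\langle x_1,x_0x_1\rangle$ for $n\ge2$. The group $T$ does not fix $x_0x_1\partial_n$, so $\kappa(g)\in V_p^+$. Now $\kappa(gQ_k)=\kappa(g)+gV_k^+$ and $gx_1\in x_1+\Pi$, so we may assume $\kappa(g)\in V_p$.

The differences in~\eqref{eq:stop} then lie in $V_p\cap gV_k^+=g(V_p\cap V_k^+)=V_k$. Taking $h=a$ shows that each $\kappa_n(g)$ has degree at most $k$. If $k=p$ we are done. Otherwise $0<k<p-1$, so $T$ does not fix $x_0^k\partial_n$, and $\kappa(g)\in V_k$.
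\end{proof}

\begin{thm}\label{thm:regular}
Let $G$ be regular, and write $A_i=\aut^i(G)$. Then $A_1=P_1D_0$, and the tower continues as follows.
\begin{enumerate}
\item Let $r>1$, and fix $j\in J$. Put $k_n=2$ if $r$ divides $1+j+\dots+j^{n-1}$, and $k_n=1$ otherwise. Then $A_2=A_3=P_{\mathbf k}D_0$.
\item Let $r=1$ and $U\ne1$. Then $A_2=P_2D_0$ and $A_3=A_4=P_2D_2$.
\item Let $U=1$. Then $\ell\le\delta+1$, and $A_k=P_kD_{k-1}$ for $1\le k\le\min(\ell,\delta)+1$. Moreover
\begin{align*}
A_{\ell+2}=A_{\ell+3}&=P_{\ell+1}D_{\ell+1}&&\text{if }\ell<\delta,\\
A_{\ell+2}=A_{\ell+3}&=Q_{\ell+1}T&&\text{if }\ell=\delta,\\
A_{\ell+1}=A_{\ell+2}&=Q_{\ell+1}T&&\text{if }\ell=\delta+1.
\end{align*}
\end{enumerate}
\end{thm}
\begin{proof}
We apply Lemma~\ref{lem:step} repeatedly, using the eigenvalues~\eqref{eq:eigen}. For $H=P_0$ it gives $A_1=P_1D_0$.

(1) By~\eqref{eq:D0}, the eigenvalue of $d_u\in D_0$ on $x_0\partial_n$ is $w_0^{1+j+\dots+j^{n-1}}$. This gives $A_2$, and $k_1=1$. When $k_n=2$, we have $u_n=u_0$ throughout $D_0$. The eigenvalues on $x_0^2\partial_n$ and $x_1\partial_n$ are then $u_0^{-1}$ and $w_0^{-1}$. Neither is identically $1$, since $1\ne\mu_r\le U$. So $A_3=A_2$.

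(2) Here $D_0$ consists of the constant sequences in $U$. It fixes every $x_0\partial_n$ and no $x_0^2\partial_n$. Since $r=1$ forces $\delta\ge2$, the monomials $x_1\partial_n$ are not available for $k_n\le2$. This gives $A_2$, $A_3$ and $A_4$ in turn.

(3) We have $r=q_0=q_1=1$. By~\eqref{eq:Dk}, the group $D_k$ is the subgroup of order $q_k$ of $T$. It fixes every $x_1\partial_n$, and it fixes $x_0^m\partial_n$ if and only if $q_k$ divides $m$.

Since $q_{p-1}=p-1$, we have $\ell\le p-1$. Since $q_\ell$ divides $p-1$, we have $\ell+1\ne p-1$. If $\ell>\delta$, then $q_\delta$ divides both $\delta$ and $\delta+1$, so $q_\delta=1$ and $\delta$ is odd. The even number $q_{\delta+1}=p-1$ then does not divide $\delta+2$. Hence $\ell\le\delta+1$.

Suppose $A_k=P_kD_{k-1}$ with $1\le k\le\ell$. The monomials $x_0^k\partial_n$ are fixed by $D_{k-1}$. So $A_{k+1}=P_{k+1}D_k$ if $k\le\delta$, and $A_{k+1}=Q_{k+1}T$ if $k=\delta+1$.

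If $\ell\le\delta$, we thus reach $A_{\ell+1}=P_{\ell+1}D_\ell$. Either $\ell+1=p$, or $D_\ell$ fixes no $x_0^{\ell+1}\partial_n$. For $\ell=\delta$ the next term is therefore $Q_{\ell+1}T$. For $\ell<\delta$ the next two terms are both $P_{\ell+1}D_{\ell+1}$. Finally, when $\ell\ge\delta$, the group $Q_{\ell+1}T$ is complete by Lemmas~\ref{lem:split} and~\ref{lem:stop}.
\end{proof}

For the Gupta--Sidki $3$-group we have $j=1$ and $r=2$. The second step adjoins $x_0\partial_n$ for even $n$, in agreement with~\cite{BS}.

\subsection{The symmetric and constant groups}
In these cases $\kappa^{-1}(0)$ is larger than $G$, and we argue with states. Put $R=\norm_{G_*}(G)$.

\begin{lem}\label{lem:R}
We have $\aut(G)=RD_0$, and the states of elements of $R$ lie in $R$. If $g\in\stab_R(1)$, then $g\in\DIAG(g@0)\,(\PROD G)$. Furthermore $R\cap\PROD G\subseteq\langle\DIAG a\rangle\,G\,(\PROD G')$.
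\end{lem}
\begin{proof}
The group $D_0$ normalizes $G$. Suppose that $dg\in D_*G_*$ normalizes $G$. By~\eqref{eq:coc} and Lemma~\ref{lem:key}(1), we have $d\in D_0$, and every $\kappa_n(g)$ is constant. The first assertion follows.

The second follows from~\eqref{eq:state} and $\stab_G(v)@v=G$. For the third, the states $(g@x)^{-1}(g@(x+1))$ of $a^g$ lie in $G$. Finally, if $g\in R\cap\PROD G$, then $\kappa(g)=t\partial_1=\kappa(\DIAG a^t)$ for some $t$, and Lemma~\ref{lem:kappa} applies to $(\DIAG a^{-t})g$.
\end{proof}

\begin{thm}\label{thm:sym}
Let $G$ be symmetric. Put $z=[a,b]$ and $z_n=\DIAG^{n-1}(0*z)$ for $n\ge1$. Then $R/G$ is an elementary abelian $p$-group with basis $z_1,z_2,\dots$, and $\aut(G)=RD_0$ is complete.
\end{thm}
\begin{proof}
Write $\gamma_3=\gamma_3(G)$. Using the generator $z$ of $G'/\gamma_3$, identify $\PROD G'/\PROD\gamma_3$ with $\F_p^X$. There $a$ acts by translation and $b$ acts trivially.

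The group $\stab_G(1)$ is generated by the $p$ elements $b^{a^y}$ of order $p$, whose images in $(G/G')^X$ are independent. So $G\cap\PROD G'=\stab_G(1)'$. The commutator $[b,b^{a^y}]$ corresponds to
\[e(y)\one_y-e(-y)\one_0=e(y)(\one_y-\one_0).\]
Hence $G\cap\PROD G'$ is the preimage of the space of vectors with sum zero. It follows that $z_1\in R\setminus G$, and that $\PROD G'\le G\langle z_1\rangle$.

All $z_n$ fix the second level. So if $z_n\in R$, then $[z_n^{\pm1},G]\le\stab_G(2)\le\gamma_3$. This gives $[z_{n+1}^{\pm1},b]\in\PROD\gamma_3\le G$, while $z_{n+1}$ commutes with $a$. Thus $R_0=G\langle z_1,z_2,\dots\rangle$ is a subgroup of $R$.

Let $\iota=d_{(-1,-1,\dots)}$. Since $e$ is even, $\iota$ inverts $a$ and $b$, so $\iota\in D_0$ and $[z,\iota]\in\gamma_3$. The elements
\[z_1^p=0*z^p,\qquad[z_1,z_n]=0*[z,z_{n-1}]\quad(n\ge2),\qquad[z_1,\iota]=0*[z,\iota]\]
lie in $\PROD\gamma_3\le\stab_G(2)$. The map $\DIAG$ preserves $\stab_G(2)$ and commutes with conjugation by $\iota$. Therefore $R_0/G$ is elementary abelian and is centralized by $\iota$. The $z_n$ are independent in it, because $z_n\in G^{[n]}\setminus G^{[n-1]}$.

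We show by induction on $m$ that every $g\in R\cap G^{[m]}$ lies in $R_0$. We may assume that $g$ fixes the first level. By induction $g@0\in cG$ with $c\in\langle z_1,z_2,\dots\rangle$. By Lemma~\ref{lem:R} we have $(\DIAG c)^{-1}g\in\langle\DIAG a\rangle R_0$. But $\DIAG a$ has order $p$ and is not in $R$, since $[\DIAG a,b]=z_1\notin G$. Hence $g\in R_0$, and $R=R_0$.

Finally let $\phi$ normalize $RD_0$. It lies in $CD$, and $D$ is abelian, so $\phi$ normalizes the set $RD_0\cap C\iota=R\iota$. If $g\iota$ is an involution with $g\in R$, then $g^2\in G$, so $g\in G$. The involutions in $R\iota$ include $\iota$, $a\iota$ and $b\iota$, and therefore generate $G\langle\iota\rangle$. So $\phi$ normalizes this group, and by~\eqref{eq:ppart} it normalizes $G$.
\end{proof}

\begin{thm}\label{thm:const}
Let $G$ be constant. Then $\aut(G)=G\rtimes D_0$ with $D_0\cong\F_p^\times\times\F_p^\times$, and this group is complete.
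\end{thm}
\begin{proof}
The elements $a$ and $b$ induce the same automorphism $\zeta$ of $K/K'$, which we write additively. Let $\Sigma:\PROD K\to K/K'$ be the sum of the coordinates. Then $\Sigma(g^a)=\Sigma(g)$ and $\Sigma(g^b)=\zeta\Sigma(g)$.

We have $[b,a]=(y^{-1},y,1,\dots,1)$ with $y=a^{-1}b$, and the $\zeta^iy$ generate $K/K'$. So the $G$-conjugates of $[b,a]$ generate $\ker\Sigma$ modulo $\PROD K'$, and $\ker\Sigma=G'$. Also $G\cap\PROD K=G'$, because $\stab_G(1)=G'\langle b\rangle$ and $b\notin\PROD K$.

Let $g\in R\cap\PROD K$. Then $[g,b]\in G'$, so $\zeta$ fixes $\Sigma(g)$. By Proposition~\ref{prop:facts}(3) this forces $p\Sigma(g)=0$, hence $\Sigma(g)=0$ and $g\in G$.

Now $\DIAG a=b\,(0*y^{-1})\in G\,(\PROD K)$. By Lemma~\ref{lem:R} we get $R\cap\PROD G\subseteq G\,(\PROD K)$, and so $R\cap\PROD G\le G$. Since the states of elements of $R$ lie in $R$, induction on $m$ gives $R\cap G^{[m]}=G$. Thus $R=G$. The structure of $D_0$ is given by~\eqref{eq:D0}, and completeness follows from~\eqref{eq:ppart}.
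\end{proof}

\subsection{The heights}
\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Symmetric and constant groups have $q_1$ even, and they have height $1$ by Theorems~\ref{thm:sym} and~\ref{thm:const}.

For regular groups, the groups $P_{\mathbf k}$ and $Q_k$ are pairwise distinct, since $\kappa$ is onto. In cases (2) and (3) of Theorem~\ref{thm:regular}, the height can therefore be read off with the help of~\eqref{eq:Dk}. In case (1) it is $2$ if some $k_n$ equals $2$, and $1$ otherwise. Note that $q_1=\gcd(r,j)$. If $q_1>1$, then $1+j+\dots+j^{n-1}\equiv1\pmod{q_1}$, so all $k_n$ equal $1$. If $q_1=1$, then $t\mapsto jt+1$ permutes $\mathbb Z/r$. The orbit of $0$ returns to $0$, so some $k_n$ equals $2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:odd}]
(1) We have $|U|=r=1$, and $q_k=1$ for $k<\delta$. So either $\ell=\delta$, or $\ell=\delta+1$ and $q_\ell=q_{\ell+1}=p-1$. In both cases the height is $\delta+2$.

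(2) For $c\ne0$ we have $\one_c(x)=-\sum_{j=1}^{p-1}(x/c)^j$. Thus all exponents occur in $\one_1$. In $\one_1-\one_2$, the coefficients of $x^{p-1},x^{p-2},x^{p-3}$ are $0,1,3$. Now apply (1).

(3) The height is at most $p+1$, since $\ell\le p-1$. The spaces $\langle x^2\rangle$, $\langle x\rangle$ and $\langle x,x^2\rangle$ give heights $1$, $2$ and $3$. The space $\langle x^{\delta-1}+x^\delta\rangle$ gives height $\delta+2$, for $2\le\delta\le p-1$. If $\delta<p-1$, then the values of each $e\in E$ sum to zero. In that case $G_E$ is a $p$-group~\cite{AKT} and is just-infinite~\cite{GU}. For $p\ge5$ these groups realize all heights up to $p$.
\end{proof}

Consider for instance the ternary Fabrykowski--Gupta group, with $b=(b,a,1)$. Its tower is
\[G<P_1<P_2<P_3T<Q_3T.\]
The generator $t$ of $T$ enters at the third step because $b^{-1}b^t=(1,a^{-1},a)$ lies in $P_2$.

\section{The Grigorchuk groups}\label{sec:two}
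In this section $p=2$ and $\dim B\ge2$. Then $D=1$, and the sequence $(\eta_n)$ is not eventually constant.

\begin{lem}\label{lem:index}
The group $G$ is subnormal of $2$-power index in every $G^{[n]}$; in particular it is weakly branch. If $\eta_n\ne\eta_{n+1}$, then $G_n$ has index at most $8$ in $G_{n+1}\wr\langle a\rangle$.
\end{lem}
\begin{proof}
Let $K$ be the normal closure in $G_{n+1}$ of $\{b_{n+1}:b\in\ker\eta_n\}$. Since $b_n=(b_{n+1},1)$ for these $b$, we have $\PROD K\le G_n$. Choose $m>n$ with $\eta_m\ne\eta_n$, and $t\in B$ with $\eta_n(t)=1$ and $\eta_m(t)=0$. Then $G_{n+1}=K\langle a,t_{n+1}\rangle$. From
\[(at_k)^2=(a^{\eta_k(t)}t_{k+1},\,t_{k+1}a^{\eta_k(t)})\]
we see that $at_m$ has order $4$, and that $at_k$ has $2$-power order for $k\le m$. So $G_{n+1}/K$ is a finite $2$-group, of order at most $8$ if we can take $m=n+1$.

The product of the copies of $K$ on level $n+1$ lies in $G^{[n]}$, and is normal of $2$-power index in $G^{[n+1]}$. This proves the first assertion. The second follows from $G_{n+1}\wr\langle a\rangle=G_n\,(0*G_{n+1})$.
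\end{proof}

\subsection{Linearizing the cosets}
The group induced by $W$ on $X^2$ is $\langle a,s\mid a^2,s^2,(as)^4\rangle$, where $s=1*a$. It has a cocycle $\theta$ with values in $M_2/M_0$ such that $\theta(a)=0$ and $\theta(s)=\one_{00}$. Indeed the relation $s^2$ is respected because $s$ fixes $00$. The relation $(as)^4$ is respected because $as$ is a $4$-cycle on $X^2$, so the translates of any function under $\langle as\rangle$ sum to a constant. Define a cocycle $c_n:(G_n)_*\to M_2/M_0$ by
\[c_n(g)=\theta(g)+\sum_{w\in X^2}\eta_n\big(\beta(g@w)\big)\one_w.\]
Both terms equal $\eta_n(b)\one_{00}$ when $g=b_n$, so $c_n$ vanishes on $G_n$.

\begin{lem}\label{lem:c}
Suppose $\eta_n\ne\eta_{n+1}$. Then $c_n$ induces a bijection from $(G_{n+1}\wr\langle a\rangle)/G_n$ to $M_2/M_0$, and $\PROD G_{n+1}$ does not normalize $G_n$.
\end{lem}
\begin{proof}
Choose $t\in B$ with $\eta_n(t)=1$ and $\eta_{n+1}(t)=0$. Then $t_{n+1}=0*t_{n+2}$, so $w*t_{n+2}\in\PROD G_{n+1}$ for every $w\in X^2$. These elements fix $X^2$, and $c_n(w*t_{n+2})=\one_w$. Hence $c_n$ takes all $8$ values, and Lemma~\ref{lem:index} gives the bijection. As $(a-1)\one_{00}$ is not constant, \eqref{eq:coc} shows that $00*t_{n+2}$ conjugates $a$ out of $G_n$.
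\end{proof}

Give the monomial $\prod_{i\in I}x_i$ the \emph{weight} $\sum_{i\in I}2^i$. The weight of a polynomial is the largest weight of its monomials, and $0$ has weight $-\infty$. This is Kaloujnine's height, and it corresponds to the rank function of~\cite{BS}. The next lemma is a case of the known criterion for uniserial actions, see~\cite{GLNS}; we include the short proof.

\begin{lem}\label{lem:uni}
Let $f\in M_n$ have weight $k\ge0$. Then $(g-1)f$ has weight less than $k$ for all $g\in W$. If $k\ge1$, it has weight exactly $k-1$ for some $g\in G$.
\end{lem}
\begin{proof}
We have $gx_i=x_i+f_i$ with $f_i\in M_i$ of weight less than $2^i$. The weight of a product is at most the sum of the weights, and the first assertion follows.

For the second we may therefore take $f=x_i\nu$, with $\nu$ a monomial in the variables after $x_i$. Then
\[(g-1)f=f_i\nu+(x_i+f_i)\cdot(g-1)\nu.\]
The weight of $\nu$ is a multiple of $2^{i+1}$, so the last term has smaller weight than $\nu$. Choose $g=a$ if $i=0$, and otherwise $g=b_0$ with $\eta_{i-1}(b)=1$. Then $f_i$ is the indicator function of one vertex and has weight $2^i-1$. So $f_i\nu$ has weight $k-1$.
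\end{proof}

Identify $M_{n+2}/M_n$ with the sum of copies of $M_2/M_0$ indexed by $X^n$, and put $\kappa_n(g)=(c_n(g@v))_{v\in X^n}$. By~\eqref{eq:state}, this defines a cocycle
\[\kappa=(\kappa_n)_{n\ge0}:G_*\to V=\bigoplus_{n\ge0}M_{n+2}/M_n.\]
Let $V^i$ be the submodule whose $n$th component is the image of the polynomials of weight less than $2^n+i$. Thus $V^0=0$.

\begin{thm}\label{thm:twoterms}
Suppose $\eta_n\ne\eta_{n+1}$ for all $n$. Then $\kappa$ induces a bijection $G_*/G\to V$, and for all finite $i$
\[\aut^i(G)=\kappa^{-1}(V^i),\qquad\aut^{i+1}(G)/\aut^i(G)\cong V^{i+1}/V^i.\]
\end{thm}
\begin{proof}
By Lemma~\ref{lem:c}, an element $g\in G^{[n+1]}$ lies in $G^{[n]}$ if and only if $\kappa_n(g)=0$. Hence $\kappa^{-1}(0)=G$. Also $[G^{[n+1]}:G^{[n]}]=8^{2^n}=|M_{n+2}/M_n|$. By counting, $\kappa$ maps $G^{[n]}$ onto the sum of the first $n$ components of $V$, so $\kappa$ is onto.

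Put $A_i=\kappa^{-1}(V^i)$. By Lemma~\ref{lem:uni}, the module $V^{i+1}/V^i$ is trivial. So $\kappa$ induces a homomorphism from $A_{i+1}$ onto it, with kernel $A_i$. Conversely, let $g\in G_*$ normalize $A_i$. By~\eqref{eq:coc} we have $(h-1)\kappa(g)\in V^i$ for all $h\in G$, and Lemma~\ref{lem:uni} gives $\kappa(g)\in V^{i+1}$. Thus $A_{i+1}=\norm_{G_*}(A_i)$, and Theorem~\ref{thm:bound} concludes.
\end{proof}

\subsection{Arbitrary sequences}
For general $(\eta_n)$ we rely on Proposition~\ref{prop:tame}, whose last hypothesis is supplied by the following lemma.

\begin{lem}\label{lem:proj}
If $1\ne N\triangleleft G$, then $\stab_N(v)@v=G_{|v|}$ for all sufficiently long $v$.
\end{lem}
\begin{proof}
For $v\in X^k$, the group $N_k=\stab_N(v)@v$ is normal in $G_k$, and by~\eqref{eq:state} it does not depend on $v$. Note that
\begin{equation}\label{eq:inherit}
b_k\in N_k\quad\text{implies}\quad b_{k+1}\in N_{k+1}\text{ and }a^{\eta_k(b)}\in N_{k+1}.
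\end{equation}
Some $N_m$ contains an element $g$ with $\sigma(g)=1$. For $b\in\ker\eta_m$, the state of $[b_m,g]$ at $0$ is $b_{m+1}$, which thus lies in $N_{m+1}$. Choose $k>m$ with $\eta_k\ne\eta_m$. By~\eqref{eq:inherit} we get $a\in N_{k+1}$, and so $G_{k+1}'\le N_{k+1}$.

Whenever $G_n'\le N_n$, the group $N_{n+1}$ contains $[b_n,a]@0=b_{n+1}a^{\eta_n(b)}$ for all $b\in B$. It then has index at most $2$ in $G_{n+1}$, and contains $G'_{n+1}$. So for all large $n$ we have $b_{n+1}\in N_{n+1}$ whenever $b\in\ker\eta_n$. Two distinct kernels span $B$. By~\eqref{eq:inherit} it follows that $B_n\le N_n$ for large $n$, and then $N_{n+1}=G_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
(1) By Theorem~\ref{thm:bound} the tower lies in the countable group $G_*$, so its height is countable. Let $H=\aut^i(G)$ with $i$ finite. We must show that $H$ is not its own normalizer.

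By Proposition~\ref{prop:tame} and Lemma~\ref{lem:proj}, there is $n$ with $\eta_n\ne\eta_{n+1}$ such that the states of $H$ on levels $n$ and $n+1$ normalize $G_n$ and $G_{n+1}$ respectively. Let $L$ be the product of the copies of $G_{n+1}$ on level $n+1$. Then $H$ normalizes $L$, and by Lemma~\ref{lem:c} it does not contain $L$. As $G\cap L$ has finite index in $L$, the group $H$ is a proper subgroup of finite index in $HL$.

Let $\Gamma$ be the finite group induced by $HL$ on the cosets of $H$. For $m$ large, $HL\cap G^{[m]}$ maps onto $\Gamma$. Since $G$ is subnormal of $2$-power index in $G^{[m]}$, its core $N$ in $G^{[m]}$ also has $2$-power index. The image of $N$ in $\Gamma$ is normal and fixes a point, so it is trivial. Hence $\Gamma$ is a $2$-group, and $H$ is properly contained in its normalizer in $HL$.

(2) The module $M_{n+2}/M_n$ has one basis monomial of each weight from $2^n$ to $2^{n+2}-1$. So $V^{i+1}/V^i$ has one summand $\mathbb Z/2$ for each $n$ with $3\cdot2^n>i$, and $V=\bigcup_iV^i$. By Theorem~\ref{thm:twoterms} the successive quotients are as stated, and $\aut^\omega(G)=G_*$. This group is complete by Theorem~\ref{thm:bound}.
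\end{proof}

\end{document}
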